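\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=100pt]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\hG}{\hat{\mathbb{G}}_{\mathrm{a}}}
\newcommand{\hq}{{\hat q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bXp}{\mathbf{X}_{\mathrm{prim}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\rk}{rk}

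\title[Delta Characters of Anderson Modules]
{Delta Characters of Anderson Modules: A Short Proof of Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G09, 14G17, 14L15, 16S36.}
\keywords{Anderson module, jet space, $\delta$-character, twisted polynomial ring}

\begin{document}

\begin{abstract}
In this article we give a short, self-contained proof of the finiteness theorem of Pandit and Saha for an abelian Anderson module $E$ of rank $r$ over a complete discrete valuation ring $R$. The module $\mathbf{X}_\infty(E)$ of delta characters is free of rank $h$ over $R\{\phi^*\}$, and the $R$-modules $\mathbf{X}_{\mathrm{prim}}(E)$ and $\mathbf{H}(E)$ are free of ranks $h$ and at most $r$. Here $h$ is the corank of the nilpotent part $V$ of the action of a uniformizer on $\mathrm{Lie}(E)$. The main tools are the logarithm, the snake lemma and Euclid's algorithm over the residue field.

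Pandit and Saha also assert that the generators can be taken of order at most $r-h+1$. We prove this over the fraction field of $R$, and over $R$ when $V^{q-1}=0$ or $h=1$. An example with $V^q=0$ and $h=2$ shows that over $R$ the bound is false in general.
\end{abstract}

\maketitle

\section{Introduction}

An abelian variety has no nonzero homomorphism to the additive group, but its jet spaces have many. Over function fields these are the differential characters that Manin used in his work on the Mordell conjecture \cite{Manin}. Buium \cite{Buium} found their arithmetic counterparts, the $\delta$-characters, by replacing the derivation with a Fermat quotient. Pulling back by Frobenius turns one $\delta$-character into another of higher order. It is then natural to ask whether finitely many of them generate all the others.

In equal characteristic the role of abelian varieties is played by the modules of Drinfeld \cite{Drinfeld} and Anderson \cite{Anderson}. Borger and Saha \cite{BS} answered the question for Drinfeld modules, and attached to each of them a finite free module $\bH(E)$ with a semilinear operator. They treated abelian schemes, over the fraction field, in \cite{BS2}. Pandit and Saha \cite{PS} extended the theory to abelian Anderson modules. Their finiteness theorem is the starting point of the sequel \cite{PSII}, and its analogue for abelian schemes \cite{PScris} is used in \cite{GPS,Pandit}. We know of no proof for Anderson modules other than the original one.

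The purpose of this paper is to give a simpler proof. We prove Theorem 1.2 of \cite{PS} in full, and also the freeness and the rank asserted in Theorem 1.3 of \cite{PS}. The latter theorem has one further clause, a bound on the orders of the generators. We do not prove that clause in its stated generality, because it is false. We prove it over the fraction field in all cases and over $R$ under either of two hypotheses, and we give a counterexample just outside both.

Let us fix the notation, which follows \cite{PS}. Let $A$ be the ring of functions on a smooth, projective, geometrically connected curve over $\FF_q$ that are regular away from a rational point $\infty$. Let $\mathfrak p\subset A$ be a maximal ideal whose residue field has $\hq=q^f$ elements, and fix $z\in\mathfrak p\setminus\mathfrak p^2$. Let $R$ be a complete discrete valuation ring which is an algebra over the $\mathfrak p$-adic completion $\hat A$. Write $\theta:A\to R$ for the structure map. The element $\pi=\theta(z)$ is a uniformizer of $R$, and $\phi$ is a fixed $\hat A$-algebra endomorphism of $R$ lifting the $\hq$-th power map modulo $\pi$. We write $K$, $l$ and $v$ for the fraction field, the residue field and the valuation, and put $U_K=U\otimes_RK$. The field $l$ need not be perfect.

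Let $E$ be an abelian Anderson $A$-module of rank $r$ and dimension $d$ over $\Spf R$. Then $z$ acts on $\Lie(E)$ by a matrix $\pi I+V$ with $V$ nilpotent, and we put
\[
h=d-\rk V .
\]
The jet spaces $J^nE(B)=E(W_n(B))$ fit into exact sequences of $A$-module schemes
\[
0\longrightarrow N^n\stackrel{\iota}{\longrightarrow}J^nE\longrightarrow E\longrightarrow 0 .
\]
The $\delta$-characters of order at most $n$ are the elements of $\bX_n(E)=\Hom_A(J^nE,\hG)$, where $A$ acts on $\hG$ through $\theta$. Their union $\bX_\infty(E)$ is a left module over the twisted polynomial ring $R\{\phi^*\}$, in which $\phi^*c=\phi(c)\phi^*$. Writing $R\phi^*\bX_\infty(E)$ for the $R$-span of the image of $\phi^*$, one sets
\[
\bXp(E)=\frac{\bX_\infty(E)}{R\phi^*\bX_\infty(E)},\qquad
\bH(E)=\frac{\varinjlim\Hom_A(N^n,\hG)}{\iota^*\bigl(R\phi^*\bX_\infty(E)\bigr)} .
\]

\begin{theorem}\label{main}
Let $E$ be an abelian Anderson $A$-module of rank $r$. Then:
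\begin{enumerate}
\item $\bX_\infty(E)$ is a free $R\{\phi^*\}$-module of rank $h$;
\item $\bXp(E)$ is a free $R$-module of rank $h$;
\item $\bH(E)$ is a free $R$-module of rank at most $r$.
\end{enumerate}
\end{theorem}

The next result concerns the orders of the generators.

\begin{theorem}\label{orders}
Let $E$ be an abelian Anderson $A$-module of rank $r$.
\begin{enumerate}
\item $\bX_\infty(E)_K$ has a $K\{\phi^*\}$-basis of $h$ $\delta$-characters of order at most $r-h+1$.
\item If $V^{q-1}=0$ or $h=1$, then $\bX_\infty(E)$ has an $R\{\phi^*\}$-basis of $h$ $\delta$-characters of order at most $r-h+1$.
\end{enumerate}
\end{theorem}

Part (2) covers all modules with $V=0$, in particular Drinfeld modules, and all modules with $d<q$. Neither of its hypotheses can be relaxed by one step.

\begin{theorem}\label{counter}
For every $q\geq3$ there is an abelian Anderson $\FF_q[z]$-module $E$ over $\FF_q[[\pi]]$, with $r=h=2$ and $V^q=0$, such that $\bX_\infty(E)$ is not generated over $R\{\phi^*\}$ by characters of order at most $r-h+1=1$.
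\end{theorem}

The proof in \cite{PS} climbs the filtration by order. It uses the lateral Frobenius, the splitting numbers, and a computation of $\mathrm{Ext}_A(E,\hG)$ by biderivations. We use none of these. Every character is a polynomial in $\phi^*$ applied to logarithms, and the snake lemma shows that the characters have codimension at most $r$ among all such expressions. This gives a basis over $K\{\phi^*\}$. If the basis is dependent modulo $\pi$, Euclid's algorithm makes one of its members divisible by $\pi$, and we divide. The process must stop, because the linear terms of characters are integral. The resulting basis is a basis over $R\{\phi^*\}$.

Several of the ingredients are old. Expressing characters through logarithms, and restricting them to $N^n$, goes back to Buium \cite{Buium}. The recursion in Lemma \ref{log} is the one for Anderson's logarithm, and versions of its $\pi$-adic estimate appear in \cite{BS} and \cite[\S3]{PS}. Proposition \ref{snake} is a direct form of the extension sequence of \cite{BS,PS}, whose rank computation comes from \cite{Gekeler,BP}. That $\phi^*$ reduces to Frobenius is used in \cite[Theorem 7.6]{PS} to exclude torsion in $\bXp(E)$. Lemma \ref{selection} adapts the selection of a basis for a controllable linear system \cite{Luenberger}. Lemma \ref{euclid} adapts Seshadri's method of lifting elementary operations \cite{Seshadri}. What is new here is the use of these two devices for $\delta$-characters, the argument that the process stops, and the counterexample. Everything needed beyond the standard coordinates on jet spaces is proved below.

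\section{Anderson modules and their jet spaces}

Put $A_R=A\otimes_{\FF_q}R$, let $\fJ$ be the kernel of the map $A_R\to R$ induced by $\theta$, and let
\[
t=z\otimes1-1\otimes\pi\in\fJ .
\]
For an $A_R$-module $U$ we write $U[t]$ and $U[\fJ]$ for the submodules killed by $t$ and by $\fJ$. For an $A$-module scheme $G$, let $M(G)$ be the module of $\FF_q$-linear homomorphisms $G\to\hG$, on which $A$ acts by precomposition and $R$ by scalars. Thus $\Hom_A(G,\hG)=M(G)[\fJ]$.

\begin{definition}
An \emph{abelian Anderson $A$-module} of rank $r$ and dimension $d$ is the $\FF_q$-module scheme $E=\hG^d$ with an action $\varphi_E$ of the $\FF_q$-algebra $A$, such that $a-\theta(a)$ is nilpotent on $\Lie(E)$ for all $a\in A$, and $M(E)$ is locally free of rank $r$ over $A_R$.
\end{definition}

Since $E$ is a formal scheme, local freeness is understood over the $\pi$-adic completion of $A_R$. We use only the following two consequences, which do not depend on this convention:
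\begin{equation}\label{motive}
M(E)[t]=0,\qquad M(E)/\fJ M(E)\simeq R^r .
\end{equation}
The next lemma lets us work with $t$ in place of $\fJ$. It is trivial for $A=\FF_q[z]$.

\begin{lemma}\label{idem}
Let $U$ be an $A_R$-module killed by $t$. Then $U=U[\fJ]\oplus\fJ U$. If a power of $\fJ$ kills $U$, then $\fJ$ kills $U$.
\end{lemma}

\begin{proof}
The isomorphism $\fJ/\fJ^2\simeq\Omega_{A/\FF_q}\otimes_{A,\theta}R$ sends $t$ to $dz$, which is a generator because $z$ is a uniformizer at $\mathfrak p$. So the image of $\fJ$ in the noetherian ring $A_R/tA_R$ equals its square. It is therefore generated by an idempotent, and both claims follow.
\end{proof}

\subsection{Coordinates on $J^nE$}
Let $\bx$ be the column of coordinates on $E$. Powers of columns are taken entrywise. We recall the Buium--Joyal coordinates \cite[\S\S3--4]{BS}. The ring $\mathcal O(J^nE)$ is the $\pi$-adic completion of $R[\bx,\bx',\dots,\bx^{(n)}]$, the $\FF_q$-module structure of $J^nE$ is coordinatewise, and $N^n$ is given by $\bx=0$. The operator $\phi^*$, which from now on we write as $\phi$, is the continuous ring homomorphism extending $\phi$ on $R$ with
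\begin{equation}\label{frob}
\phi(\bx^{(n)})=(\bx^{(n)})^{\hq}+\pi\bx^{(n+1)} .
\end{equation}
It commutes with the action of $A$.

Thus $M_n=M(J^nE)$ consists of the $\FF_q$-linear restricted power series over $R$ in $\bx,\dots,\bx^{(n)}$, and $\iota^*$ identifies $M_n/M_0$ with $M(N^n)$. Let $F_n\supset M_n$ be the space of all $\FF_q$-linear formal power series over $K$ in the same variables. Both $\phi$ and $A$ act on the unions $M_\infty\subset F_\infty$. We abbreviate
\[
X=\bX_\infty(E)=M_\infty[\fJ],\qquad Y=\varinjlim\Hom_A(N^n,\hG)=(M_\infty/M_0)[\fJ].
\]

The ghost coordinates are $\bw_n=\phi^n(\bx)$. Induction from \eqref{frob} gives
\begin{equation}\label{ghost}
\bw_n=\pi^n\bx^{(n)}+\bigl(\text{terms of degree $>1$ in }\bx,\dots,\bx^{(n-1)}\bigr).
\end{equation}
From $\bw_n=\bw_{n-1}^{\hq}+\pi\phi^{n-1}(\bx')$ we also get, for $n\geq1$,
\begin{equation}\label{ghostN}
\iota^*\bw_n=\pi\bu_n,\qquad \bu_n\equiv(\bx')^{\hq^{\,n-1}}\pmod\pi,
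\end{equation}
where $\bu_n$ is a column of $\FF_q$-linear polynomials over $R$.

By \eqref{ghost}, every element of $F_\infty$ is uniquely a finite sum $\sum_n g_n(\bw_n)$, with each $g_n$ an $\FF_q$-linear power series over $K$. The action of $A$ respects this decomposition: $a$ acts on $\bw_n$ by $\varphi_E(a)^{\phi^n}$, where the superscript means that $\phi^n$ is applied to the coefficients. Passing to linear terms, we see that $A_R$ preserves the linear forms in $\bx^{(n)}$ for each $n$, and that a fixed power of $\fJ$ kills them.

\section{Logarithms and characters}

The row vectors $\lambda\in R^d$ with $\lambda V=0$ form a direct summand of rank $h$. Fix a basis $\lambda_1,\dots,\lambda_h$ of it. The matrix with these rows has an $h\times h$ minor that is a unit, and so do its twists by powers of $\phi$. Let $e\geq1$ satisfy $V^e=0$, and put $c_k=\pi-\pi^{q^k}$. The valuation of a matrix is the least valuation of its entries.

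\begin{lemma}\label{log}
Let $B_0\in K^d$. A series $\ell=\sum_{k\geq0}B_k\bx^{q^k}\in F_0$ with $t\ell=0$ exists if and only if $B_0V=0$. It is then unique, and $v(B_k)\geq v(B_0)-ek$.
\end{lemma}

\begin{proof}
Write $\varphi_E(z)(\bx)=\sum_iA_i\bx^{q^i}$, so that $A_0=\pi I+V$. The equation $t\ell=0$ says that
\[
B_k\bigl(c_kI-V^{(q^k)}\bigr)=\sum_{i=1}^kB_{k-i}A_i^{(q^{k-i})}\qquad(k\geq0),
\]
where $(q^k)$ denotes the entrywise power. For $k=0$ this is $B_0V=0$. For $k\geq1$ we have $v(c_k)=1$, and the matrix on the left has the inverse $\sum_{j<e}c_k^{-j-1}(V^{(q^k)})^j$, of valuation at least $-e$. The lemma follows by induction on $k$.
\end{proof}

Let $\ell_j=\sum_kB_{jk}\bx^{q^k}$ be the series with $B_{j0}=\lambda_j$, and put $\cL=F_\infty[t]$.

\begin{proposition}\label{formal}
We have the following.
\begin{enumerate}
\item $\cL$ is a free $K\{\phi\}$-module with basis $\ell_1,\dots,\ell_h$. An element of degree at most $n$ in $\phi$ lies in $F_n$.
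\item $X=M_\infty[t]\subset\cL$ and $Y=(M_\infty/M_0)[t]\subset\iota^*\cL$.
\item $X\subset\bigoplus_jR\{\pi^{-1}\phi\}\,\ell_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The sum $\sum g_n(\bw_n)$ is killed by $t$ if and only if each term is. Apply Lemma \ref{log} to $\varphi_E(z)^{\phi^n}$. It shows that $t$ kills $g_n(\bw_n)$ exactly when this series is a $K$-linear combination of the independent series $\ell_j^{\phi^n}(\bw_n)=\phi^n\ell_j$.

(2) An element of $\cL$ is determined by its linear term, so a power of $\fJ$ kills $\cL$. By Lemma \ref{idem}, $\fJ\cL=0$. Since $F_0$ is an $A_R$-direct summand of $F_\infty$, we also have $(F_\infty/F_0)[t]=\iota^*\cL$. Both assertions follow.

(3) By \eqref{ghost}, the linear term of $\sum a_{nj}\phi^n\ell_j$ is $\sum\pi^na_{nj}\lambda_j^{\phi^n}\bx^{(n)}$. If it is integral, the unit minor shows that $\pi^na_{nj}\in R$ for all $n$ and $j$.
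\end{proof}

\begin{proposition}\label{kernel}
The series $\Psi_{nj}=\pi^{-1}\iota^*\phi^n\ell_j$, for $n\geq1$ and $1\leq j\leq h$, form a $K$-basis of $Y_K$. If $V^{q-1}=0$, they form an $R$-basis of $Y$.
\end{proposition}

\begin{proof}
They form a basis of $\iota^*\cL$, which contains $Y$. By \eqref{ghostN},
\[
\Psi_{nj}=\sum_{k\geq0}\pi^{q^k-1}B_{jk}^{\phi^n}\,\bu_n^{q^k},
\]
and the $k$-th coefficient has valuation at least $q^k-1-ek$. This tends to infinity, so $\Psi_{nj}\in Y_K$.

If $e=q-1$, then $q^k-1-ek\geq0$ for all $k$, so $\Psi_{nj}\in Y$. Modulo $\pi$, the lowest-degree term of $\Psi_{nj}$ is $\lambda_j^{\phi^n}(\bx')^{\hq^{\,n-1}}$. These terms are independent over $l$, hence so are the reductions of the $\Psi_{nj}$. A $K$-linear combination of the $\Psi_{nj}$ is therefore integral only if its coefficients are.
\end{proof}

\begin{proposition}\label{snake}
The map $\iota^*:X\to Y$ is injective. Its cokernel $\bI(E)$ is a free $R$-module of rank at most $r-h$.
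\end{proposition}

\begin{proof}
Apply the snake lemma to the action of $t$ on $0\to M_0\to M_\infty\to M_\infty/M_0\to0$. By \eqref{motive} and Proposition \ref{formal}(2), we get an exact sequence of $A_R$-modules
\[
0\longrightarrow X\stackrel{\iota^*}{\longrightarrow}Y\stackrel{\partial}{\longrightarrow}M_0/tM_0 .
\]
The image of $\partial$ lies in $H=(M_0/tM_0)[\fJ]$. Lemma \ref{idem} gives $H\simeq M_0/\fJ M_0\simeq R^r$.

Taking linear terms maps $M_0/tM_0$ onto $R^d/R^dV$, a module of rank $h$. By Lemma \ref{idem} the target is killed by $\fJ$, so $H$ already maps onto it. The kernel $H'\subset H$ is thus free of rank $r-h$.

Given $\Psi\in Y$, lift it to a series $\tilde\Psi\in M_\infty$ not involving $\bx$. Then $\partial\Psi$ is the class of $t\tilde\Psi\in M_0$. The linear term of $t\tilde\Psi$ involves only $\bx',\bx'',\dots$, so it vanishes. Hence $\bI(E)\simeq\partial Y$ is a submodule of $H'$.
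\end{proof}

\section{Modules over twisted polynomial rings}

This section is pure algebra. The first lemma produces bases of bounded degree.

\begin{lemma}\label{selection}
Let $S$ be $R$ or $K$. Let $P$ be a free $S\{\phi\}$-module with basis $\epsilon_1,\dots,\epsilon_h$, and let $Q\subset P$ be a submodule. Suppose that $P/Q$ is free of finite rank $\rho$ over $S$, and that the images of the $\epsilon_j$ are part of an $S$-basis. Then $Q$ has an $S\{\phi\}$-basis of $h$ elements of degree at most $\rho-h+1$.
\end{lemma}

\begin{proof}
Let $\bar P$ be the reduction of $P/Q$ modulo the maximal ideal of $S$. Choose a maximal tuple of integers $k_1,\dots,k_h\geq1$ such that the family
\[
\mathcal B=\{\phi^n\epsilon_j: 1\leq j\leq h,\ 0\leq n<k_j\}
\]
is linearly independent in $\bar P$. By maximality, the span of $\mathcal B$ in $\bar P$ contains each $\phi^{k_j}\epsilon_j$. So this span is stable under $\phi$, and it equals $\bar P$. By Nakayama's lemma, $\mathcal B$ maps to a basis of $P/Q$. Hence $P=S\mathcal B\oplus Q$ and $\sum k_j=\rho$, which gives $k_j\leq\rho-h+1$ for all $j$.

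Let $\Theta_j$ be the component of $\phi^{k_j}\epsilon_j$ in $Q$. Its degree is at most $\max_ik_i$. Give $\phi^n\epsilon_j$ the weight $n-k_j$, so that $\mathcal B$ is the set of monomials of negative weight. Then $\phi^n\Theta_j$ equals $\phi^{n+k_j}\epsilon_j$ plus terms of smaller weight. So $\mathcal B$ and the $\phi^n\Theta_j$, for $n\geq 0$, together form an $S$-basis of $P$. Comparing with $P=S\mathcal B\oplus Q$ gives $Q=\bigoplus_jS\{\phi\}\Theta_j$.
\end{proof}

The second lemma passes from $K$ to $R$. It uses two standard facts, neither of which requires $\phi$ to be surjective.

First, $l\{\phi\}$ is a domain in which, for $b\neq0$, every $a$ can be written as $cb+b'$ with $\deg b'<\deg b$.

Second, $R\{\phi\}$ is left noetherian, by Hilbert's argument. Indeed, in a left ideal the leading coefficients in degree $n$ form an ideal of $R$. These ideals increase with $n$ because $\phi$ preserves valuations, so they are constant from some $n_0$ on. Elements realizing their generators in degrees at most $n_0$ then generate the left ideal.

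Since $\pi$ is central, the ring $T=R\{\pi^{-1}\phi\}$ is isomorphic to $R\{\phi\}$, so it is left noetherian as well. Note that $R\{\phi\}\subset T\subset K\{\phi\}$.

\begin{lemma}\label{euclid}
Let $Q$ be an $R\{\phi\}$-submodule of $T^h$. Suppose that $Q_K$ is free of rank $h$ over $K\{\phi\}$, and that $Q/\pi Q$ embeds in a free $l\{\phi\}$-module. Then $Q$ is free of rank $h$ over $R\{\phi\}$.
\end{lemma}

\begin{proof}
Among the $K\{\phi\}$-bases of $Q_K$ contained in $Q$, choose one, $\Theta_1,\dots,\Theta_h$, whose $T$-span in $T^h$ is maximal. This is possible because $T^h$ is noetherian.

The reductions of the $\Theta_j$ modulo $\pi$ are the rows of a matrix over $l\{\phi\}$ with finitely many nonzero columns. Euclid's algorithm brings this matrix to echelon form, by exchanging rows and adding left multiples of one row to another. Lift these operations to $R\{\phi\}$ and perform them on the $\Theta_j$. We still have a basis of $Q_K$ inside $Q$, with the same $T$-span.

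If the $j$-th row is now zero, then $\pi^{-1}\Theta_j\in Q$. Replacing $\Theta_j$ by $\pi^{-1}\Theta_j$ strictly enlarges the $T$-span, since $\pi^{-1}\notin T$. This contradicts maximality. So no row is zero, and the $\Theta_j$ are independent over $l\{\phi\}$ in $Q/\pi Q$.

Given $\Theta\in Q$, take the least $m\geq0$ such that $\pi^m\Theta=\sum a_j\Theta_j$ with all $a_j\in R\{\phi\}$. If $m>0$, reduction modulo $\pi$ shows that $\pi$ divides every $a_j$, contrary to the choice of $m$. Hence $m=0$, and the $\Theta_j$ form a basis of $Q$.
\end{proof}

\section{Freeness of $\bX_\infty(E)$ and $\bH(E)$}

\begin{proposition}\label{bounded}
Let $S=K$, or let $S=R$ and assume $V^{q-1}=0$. Then $X_S=X\otimes_RS$ has an $S\{\phi\}$-basis of $h$ characters of order at most $r-h+1$.
\end{proposition}

\begin{proof}
Put $\epsilon_j=\pi^{-1}\ell_j$, and let $P=\bigoplus_jS\{\phi\}\epsilon_j$ and $P_0=\bigoplus_jS\epsilon_j$. By Proposition \ref{kernel}, $\iota^*$ induces an isomorphism $P/P_0\simeq Y\otimes_RS$.

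We have $X_S\subset P$. For $S=K$ this is Proposition \ref{formal}(2). For $S=R$, the coefficient of $\phi^n\epsilon_j$ in a character is integral by Proposition \ref{kernel} if $n\geq1$, and by Proposition \ref{formal}(3) if $n=0$.

Proposition \ref{snake} now gives an exact sequence of $S$-modules
\[
0\longrightarrow P_0\longrightarrow P/X_S\longrightarrow\bI(E)\otimes_RS\longrightarrow0 ,
\]
whose last term is free of rank at most $r-h$. So $P/X_S$ is free of rank at most $r$, and the $\epsilon_j$ are part of a basis. Apply Lemma \ref{selection}, and clear denominators if $S=K$.
\end{proof}

\begin{theorem}\label{free}
The $R\{\phi\}$-module $X=\bX_\infty(E)$ is free of rank $h$.
\end{theorem}

\begin{proof}
We check the hypotheses of Lemma \ref{euclid}. Proposition \ref{formal}(3) embeds $X$ in $T^h$, and Proposition \ref{bounded} shows that $X_K$ is free of rank $h$. Since $X$ is the kernel of $t$ on the torsion-free $R$-module $M_\infty$, the quotient $X/\pi X$ embeds in $M_\infty/\pi M_\infty$. The latter is the space of $\FF_q$-linear polynomials over $l$, on which $\phi$ acts as the $\hq$-th power by \eqref{frob}. It is free over $l\{\phi\}$ on the monomials $\xi^{q^k}$, where $\xi$ runs over the coordinates and $0\leq k<f$.
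\end{proof}

\begin{corollary}\label{HE}
The $R$-module $\bXp(E)$ is free of rank $h$, and $\bH(E)$ is free of rank $h+\rk\bI(E)\leq r$.
\end{corollary}

\begin{proof}
If $\Theta_1,\dots,\Theta_h$ is a basis of $X$, then $R\phi X$ is the $R$-span of the $\phi^n\Theta_j$ with $n\geq1$. So $\bXp(E)\simeq\bigoplus_jR\Theta_j$. Since $\iota^*$ is injective, the sequence
\[
0\longrightarrow\bXp(E)\longrightarrow\bH(E)\longrightarrow\bI(E)\longrightarrow0
\]
is exact. The claim about $\bH(E)$ follows from Proposition \ref{snake}.
\end{proof}

Theorem \ref{free} and Corollary \ref{HE} prove Theorem \ref{main}. Proposition \ref{bounded} proves Theorem \ref{orders}, except for the case $h=1$ of part (2). In that case the generator of $X$ and the generator of $X_K$ found in Proposition \ref{bounded} differ by a unit of $K\{\phi\}$. Such a unit lies in $K^\times$, so the two generators have the same order.

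\section{A counterexample to the integral order bound}

We now prove Theorem \ref{counter}. Let $q\geq3$, $A=\FF_q[z]$, $\mathfrak p=(z)$ and $R=\FF_q[[\pi]]$, with $\phi$ the identity on $R$. Let $E=\hG^{q+1}$ have coordinates $\bx=(x_1,\dots,x_q,y)$, and define
\[
\varphi_E(z)(\bx)=\pi\bx+(x_2,\dots,x_q,\ y^q,\ x_1^q).
\]
The matrix $V$ has one Jordan block of size $q$ and one of size $1$. So $V^q=0$ and $h=2$.

\begin{lemma}
$E$ is an abelian Anderson module of rank $2$.
\end{lemma}

\begin{proof}
For each coordinate $\xi$ we have $t(\xi^{q^k})=(t\xi)^{q^k}-c_k\xi^{q^k}$. So, up to adding a multiple of the monomial itself, $t$ moves each monomial one step along one of the two sequences
\begin{gather*}
x_1,\dots,x_q,\ y^q,\ x_1^{q^2},\dots,x_q^{q^2},\ y^{q^3},\dots,\\
y,\ x_1^q,\dots,x_q^q,\ y^{q^2},\ x_1^{q^3},\dots,x_q^{q^3},\dots.
\end{gather*}
Every $\FF_q$-linear monomial occurs exactly once. Hence the $\FF_q$-linear polynomials form a free module over $A_R=R[t]$ with basis $x_1,y$, and $M(E)$ is its completion.
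\end{proof}

\begin{lemma}\label{onevar}
Modulo $\pi$, every $\Psi\in\Hom_A(N^1,\hG)$ is a polynomial in $x_q'$ alone.
\end{lemma}

\begin{proof}
Since $\iota^*\bw_1=\pi\bx'$, the action of $z$ on $N^1$ is
\[
\bx'\longmapsto\pi^{-1}\varphi_E(z)(\pi\bx')=\pi\bx'+\bigl(x_2',\dots,x_q',\ \pi^{q-1}(y')^q,\ \pi^{q-1}(x_1')^q\bigr).
\]
Write $\Psi=\sum_k\bigl(b_k(y')^{q^k}+\sum_ja_{j,k}(x_j')^{q^k}\bigr)$ with coefficients in $R$. Comparing coefficients in $t\Psi=0$ gives
\begin{align*}
a_{j,k}&=c_k\,a_{j+1,k} &&(k\geq0,\ 1\leq j<q),\\
c_k\,b_k&=\pi^{q^k-q^{k-1}}a_{q,k-1} &&(k\geq1),\\
c_k\,a_{1,k}&=\pi^{q^k-q^{k-1}}b_{k-1} &&(k\geq1).
\end{align*}
The first relation shows that $\pi$ divides $a_{j,k}$ for $j<q$. The second shows that $v(b_k)\geq q-2\geq1$ for $k\geq1$. The first and third, with $k=1$, give $\pi^{q-1}b_0=c_1^{\,q}a_{q,1}$, so $\pi$ also divides $b_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
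Since $r=h$, Proposition \ref{snake} shows that $\iota^*:X\to Y$ is bijective. As $Y$ is the kernel of $t$ on a torsion-free $R$-module, setting $\bx=0$ embeds $X/\pi X$ in the space of $\FF_q$-linear polynomials over $\FF_q$ in $\bx',\bx'',\dots$. This embedding is $\FF_q[\phi]$-linear, with $\phi$ acting on the target as the $q$-th power.

Suppose that $\bX_1(E)$ generates $X$. By Lemma \ref{onevar}, the image of the embedding then lies in $\FF_q[\phi]\,x_q'$, which is free of rank one over the commutative ring $\FF_q[\phi]$. But $X/\pi X$ is free of rank two by Theorem \ref{free}. This is a contradiction.
\end{proof}

\begin{remark}
Theorem 5.3 of \cite{PS} states that the lateral Frobenius is bijective on the successive quotients of the modules $\Hom_A(N^n,\hG)$. In our example $\iota^*$ identifies these modules with the $\bX_n(E)$. That theorem would then give $\bX_{n+1}(E)=\bX_n(E)+\phi^*\bX_n(E)$ for all $n\geq1$, so it fails here too. The proof of finite generation in \cite[\S7]{PS} relies on it, whereas the proof of Theorem \ref{main} above does not.
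\end{remark}

\end{document}
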